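# APN Permutations from Quadratic Functions: Butterflies and the Dimension Modulo Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillon's almost perfect nonlinear (APN) permutation of $\mathbb F_2^6$ was obtained from a quadratic function by Carlet–Charpin–Zinoviev (CCZ) equivalence. Whether this route works in a larger even dimension is open. An equivalence of this kind is realized by two permutations of degree at most two. We determine the shape of all solutions in which these two maps stay bijective over an extension field with at least $n$ elements. The butterfly form of Dillon's example has this property. Under this hypothesis, no quadratic APN function is equivalent to a permutation when $4$ divides $n$. When $n\equiv2\pmod 4$, the permutation must be a butterfly made of four quadratic APN functions of dimension $n/2$. When $n$ is odd, the quadratic function must already be extended affine equivalent to a permutation. No symmetry and no special form of the function is assumed. In even dimension, the hypothesis can be replaced by a self-equivalence like the one of order seven in Dillon's example. The case with neither hypothesis remains open.

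## I. Introduction

A map $F\colon\mathbb F_2^n\to\mathbb F_2^n$ is called *almost perfect nonlinear* (APN) when $x\mapsto F(x+a)+F(x)$ is two-to-one for each $a\ne0$. The *big APN problem* is to decide whether such a map can be bijective for an even $n\ge8$.

For $n=6$, Browning, Dillon, McQuistan and Wolfe found a permutation in the CCZ-class of a quadratic APN function [1]. Many attempts to repeat this have been made. Millions of quadratic APN functions have been tested in dimension eight [2]. In dimension ten, Bellini classified those with a self-equivalence of prime order, apart from one type, and found no permutation [3]. Those works list functions and then test them. Here we start from the equivalence and derive the shape of the function.

### A. Why field extensions

Let $F$ be a quadratic APN function that is CCZ-equivalent to a permutation $G$. So an affine bijection sends each point $(x,F(x))$ to a point $(P_1(x),P_2(x))$ of the graph of $G$. The maps $P_1,P_2$ are permutations of degree at most two, and $G=P_2\circ P_1^{-1}$. We call them the *twists* of the equivalence.

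A twist is a system of polynomials over $\mathbb F_2$, so it can be evaluated over a larger field $K$. Roughly, it *lifts* to $K$ if it is still bijective there. Section II-C gives the exact definition, which allows any choice of the additive terms.

The condition is the analogue of exceptionality for permutation polynomials, except that one field suffices. It concerns bijectivity only. We ask nothing of the differential properties of $F$ over $K$. The twists of the generalized butterflies with Gold exponents lift, and these include the example in dimension six [4], [5].

### B. Contributions

Our main result is as follows.

**Theorem 1.** *Let $n\ge4$, and let $F$ be a quadratic APN function of $\mathbb F_2^n$ that is CCZ-equivalent to a permutation $G$. Suppose that each of the two twists lifts to a finite field with at least $n$ elements.*

1. *The dimension $n$ is not divisible by four.*
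2. *If $n$ is odd, then $F$ is extended affine (EA) equivalent to a permutation.*
3. *If $n=2t$ with $t$ odd, then $F$ is EA-equivalent to $(T_1,T_2)$, where*
$$T_1(x,y)=Q_1(x+My)+R_1(y),\qquad T_2(x,y)=Q_2(y+Nx)+R_2(x).\tag{1}$$
*Here $Q_1,Q_2$ are quadratic APN permutations of $\mathbb F_2^t$, the maps $R_1,R_2$ are quadratic APN functions of $\mathbb F_2^t$, and $M$, $N$, $I+MN$ are invertible linear maps. Moreover, $G$ is affine equivalent to the open butterfly*
$$(T_1(x,y),y)\mapsto(T_2(x,y),x).$$

The second result has no hypothesis on field extensions. The *base* of a twist is the common kernel of its linear components. The dimension of the base is the *thickness*.

**Theorem 2.** *Let $n\ge4$ be even, and let a quadratic APN function of $\mathbb F_2^n$ be CCZ-equivalent to a permutation. Normalize the twists by $P_i(0)=0$, and let $P_1$ be at least as thick as $P_2$. Suppose that $P_1\circ A=B\circ P_1$ for invertible linear maps $A,B$, where $\langle A\rangle$ is transitive on the nonzero vectors of the base. Then $n\equiv2\pmod4$. If $P_2$ also has such a self-equivalence, then part 3 of Theorem 1 holds.*

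Both theorems come from one classification, valid in every dimension and for every thickness at least two (Proposition 7). It shows that a twist which lifts to a large enough field is built from either a semifield or a smaller quadratic APN permutation.

These results do not settle the big APN problem, nor its quadratic case. Some quadratic permutations do not lift (Section VI). We also do not decide whether (1) can be APN for $t\ge5$.

### C. Related work

A quadratic APN function in even dimension is never itself a permutation [6]. Canteaut and Perrin introduced twisting and thickness to describe CCZ-equivalence [7]. Bellini turned their description into an exact test [8]. Lemma 5 below is close to the parametrization used in that test.

Earlier obstructions mostly concern special functions. Göloğlu and Langevin excluded the Gold functions in even dimension, and the Kasami functions when $4\mid n$ [9]. For $4\mid n$, Göloğlu and Pavlů excluded $x^3+a^{-1}\mathrm{Tr}(a^3x^9)$ [10], and Budaghyan, Ivkovic and Kaleyski excluded the quadratic 3-to-1 functions [11]. For general quadratic functions, Bénéteau et al. showed that at least $3(2^{n/2}-1)$ non-bent components are needed [12].

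Perrin, Udovenko and Biryukov discovered the butterfly by decomposing Dillon's example [4]. Canteaut, Duval and Perrin generalized it [5], and Canteaut, Perrin and Tian showed that these generalized butterflies are APN only on six bits [13]. In those papers the butterfly is a chosen construction. Theorem 1 shows that its shape is forced.

Our proof uses maximal minors as in the theory of matrix spaces of bounded rank [14]. It compares the degree of an ortho-derivative with Chevalley's bound. The degree of the full ortho-derivative is studied in [15], [16].

### D. Organization

Section II defines twists and lifts. Section III proves the classification, and Section IV bounds the thickness. Section V treats self-equivalences. Section VI gives a permutation outside the reach of the method. Section VII proves the two theorems, and Section VIII concludes.

## II. Preliminaries

### A. Quadratic APN functions

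Put $V=\mathbb F_2^n$ with $n\ge4$. Throughout, $F$ is a quadratic APN function of $V$ with $F(0)=0$. Its *polar form* is the alternating bilinear map
$$\beta_F(u,v)=F(u+v)+F(u)+F(v).$$
The APN property says that $\beta_F(a,\cdot)$ has kernel $\{0,a\}$ for $a\neq0$. The *radical* of a component $w\cdot F$ is the radical of the form $w\cdot\beta_F$. Its dimension has the parity of $n$.

We use *Chevalley's theorem* [17, Cor. 6.6] in the following form. A polynomial over $\mathbb F_2$ in $t$ variables, of degree less than $t$ and without constant term, vanishes at some nonzero point of $\mathbb F_2^t$.

The next two lemmas are known. The first is a case of Nyberg's bound [18].

**Lemma 3.** *Let $k\ge1$, and let $\gamma\colon\mathbb F_2^k\times\mathbb F_2^k\to\mathbb F_2^d$ be alternating. If $c\cdot\gamma$ is nondegenerate for every $c\ne0$, then $d\le k/2$.*

*Proof.* If $d\geq1$, then $k$ is even. The Pfaffian of $c\cdot\gamma$ is a form of degree $k/2$ in $c$ with no nontrivial zero. Apply Chevalley's theorem. ∎

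**Lemma 4.**

1. *Distinct nonzero components of $F$ have radicals that meet only in $0$. For odd $n$, these radicals have dimension one.*
2. *If $D\subseteq V$ has dimension $k\ge3$, then $\beta_F(D,D)$ spans a space of dimension at least $k$. In particular, no nonzero component of $F$ is linear.*

*Proof.* For $a\ne0$, the space $\beta_F(a,V)$ is a hyperplane. So $a$ lies in the radical of exactly one nonzero component. For odd $n$, all $2^n-1$ radicals are nonzero, so each has just one nonzero vector.

For part 2, each $\beta_F(a,D)$ with $0\ne a\in D$ has dimension $k-1$. Suppose that the span $E$ also has dimension $k-1$. Then every nonzero linear form on $E$ gives a nondegenerate form on $D$. Lemma 3 yields $k-1\le k/2$, which is false. ∎

### B. Twists

The linear forms on $V$ and the components of $F$ span a space $\mathcal C$ of dimension $2n$. A *twist* of $F$ is a permutation $P$ of $V$ whose coordinates lie in $\mathcal C$.

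Let $X$ be the base of $P$, and let $t=\dim X$ be its thickness. After a linear change of output coordinates,
$$P=(T,\lambda),\qquad T\colon V\to\mathbb F_2^t,$$
where $\lambda$ is linear with kernel $X$ and no nonzero component of $T$ is linear. The map $T$ is bijective on every coset of $X$.

We write $\beta$ for the polar form of $T$, and $K_c$ for the radical of $c\cdot\beta$. Up to linear terms, the functions $c\cdot T$ are distinct components of $F$. So Lemma 4 gives
$$K_c\cap K_{c'}=0\qquad\text{for distinct nonzero }c,c'.\tag{2}$$

**Lemma 5.** *For each nonzero $a\in X$, the space $\beta(a,V)$ is a hyperplane of $\mathbb F_2^t$. Its normal vector $\pi(a)$ satisfies*
$$\pi(a)\cdot T(a)=1.\tag{3}$$
*The map $\pi\colon X\setminus\{0\}\to\mathbb F_2^t\setminus\{0\}$ is a bijection. Equivalently, $\dim(X\cap K_c)=1$ for every $c\ne0$.*

*Proof.* For all $v$ we have $T(a)+\beta(a,v)=T(v+a)+T(v)\ne0$. So $T(a)\notin\beta(a,V)$. By (2), at most one nonzero $c$ annihilates $\beta(a,V)$. This proves the first two claims.

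Let $c\ne0$. The function $c\cdot T$ is balanced on each coset of $X$. Hence
$$0=\sum_{v\in V}\sum_{a\in X}(-1)^{c\cdot(T(v)+T(v+a))}=2^n\sum_{a\in X\cap K_c}(-1)^{c\cdot T(a)}.$$
So $X\cap K_c\ne0$. Thus $\pi$ is onto, and it is bijective by counting. ∎

### C. Lifts

Let $K$ be a finite field of characteristic two, and let $\beta_K$ be the $K$-bilinear extension of $\beta$. The twist *lifts to $K$* if some map $\widetilde T\colon K^n\to K^t$ satisfies
$$\widetilde T(u+v)+\widetilde T(u)+\widetilde T(v)=\beta_K(u,v)\qquad\text{for all }u,v,$$
and is injective on each coset of $X\otimes K$.

This holds if the algebraic normal form of $P$ permutes $K^n$. It also holds if it does so after each linear monomial is replaced by its square.

For example, let $t\geq3$ be odd, let $0<i<t$, and take $T(x,y)=(x+\alpha y)^{2^i+1}+\delta y^{2^i+1}$ on $\mathbb F_{2^t}^2$. Let $q=2^k$ with $k\equiv1\pmod t$. Then $(x+\alpha y)^{q^i+1}+\delta y^{q^i+1}$ on $\mathbb F_{q^t}^2$ is a lift to $\mathbb F_q$, since $\gcd(q^i+1,q^t-1)=1$.

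We use a lift only through one consequence. For $v\in V$, let $L_v\colon X\to\mathbb F_2^t$ be the map $a\mapsto\beta(a,v)$. Put
$$\mathcal L=\{L_v:v\in V\},\qquad Z=\{v\in V:L_v=0\}.$$
Choose coordinates $a_1,\dots,a_t$ on $X$, and let $\mathcal R=\mathbb F_2[a_1,\dots,a_t]$. Each element of $\mathcal L$ is a column of linear forms in $\mathcal R^t$. We call the twist *algebraic* if the determinant of any $t$ elements of $\mathcal L$ is the zero polynomial.

**Lemma 6.** *A twist of thickness $t\geq1$ that lifts to a field $K$ with $|K|\ge t$ is algebraic. In particular, all twists of thickness one or two are algebraic.*

*Proof.* For $0\ne a\in X\otimes K$, injectivity gives $\widetilde T(a)\notin\beta_K(a,K^n)$. So each of the determinants vanishes on $K^t$. It is a form of degree $t$. It vanishes at the unit vectors, so it has no term $a_i^t$. Its degree in each variable is then less than $|K|$, so it is zero. For the last claim take $K=\mathbb F_2$. ∎

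## III. The two types of algebraic twists

**Proposition 7.** *A twist of thickness $t\ge2$ is algebraic if and only if it has one of the following types.*

- ***Semifield type.*** *We have $\dim\mathcal L=t-1$. The restriction $\ell=T|_X$ is linear, and every nonzero map in the $t$-dimensional space $\mathbb F_2\ell+\mathcal L$ is invertible. Moreover $X\subseteq Z$, and $K_c\subseteq Z$ for all $c\neq0$.*
- ***Split type.*** *We have $V=X\oplus Y$ and $T(x+y)=Q(x)+R(y)$, where $Q\colon X\to\mathbb F_2^t$ is a quadratic APN bijection. Moreover $t$ is odd, and $\pi$ is given by forms of degree $t-2$.*

*Proof.* A twist of semifield type is algebraic because $\dim\mathcal L<t$. In the split type, $\mathcal L$ is spanned by $L_{e_1},\dots,L_{e_t}$, where the $e_i$ are the basis of $X$. These satisfy $\sum_ia_iL_{e_i}=0$, since $\beta$ is alternating. So this twist is algebraic too.

Conversely, let the twist be algebraic. The rest of the proof uses only the conclusions of Lemma 5.

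*Step 1: a polynomial formula for $\pi$.* Over the fraction field of $\mathcal R$, the span of $\mathcal L$ has dimension at most $t-1$. It has dimension exactly $t-1$, because this rank is attained at each nonzero point of $X$. So its orthogonal complement is a line. Choose a generator $p\in\mathcal R^t$ whose entries have no common factor. By unique factorization, every vector of $\mathcal R^t$ on this line is an $\mathcal R$-multiple of $p$.

For $M_1,\dots,M_{t-1}\in\mathcal L$, let $m(M_1,\dots,M_{t-1})$ be the vector of maximal minors. Its product with $L\in\mathcal L$ is $\det(M_1,\dots,M_{t-1},L)=0$. Hence
$$m(M_1,\dots,M_{t-1})\in\mathcal R\,p.\tag{4}$$
The minors are forms of degree $t-1$. So the entries of $p$ are forms of a common degree $d\le t-1$.

Let $0\ne a\in X$. We can choose the $M_j$ so that the vectors $M_j(a)$ are independent. Then (4) shows that $p(a)\ne0$, and therefore $p(a)=\pi(a)$.

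By (3), the polynomial $p\cdot T|_X$ has no nontrivial zero. It has degree at most $d+2$ and no constant term. Chevalley's theorem gives $d\ge t-2$.

Now fix $M_1,\dots,M_{t-1}\in\mathcal L$ that are independent over the fraction field. Write $m(M_1,\dots,M_{t-1})=g\,p$. Then $g$ is a nonzero form of degree $t-1-d\le1$.

Each $L\in\mathcal L$ is a combination $\sum_j\xi_jM_j$ with rational functions $\xi_j$. Replacing $M_j$ by $L$ multiplies $m$ by $\xi_j$. By (4), $\mu_j=\xi_jg$ is a polynomial. Thus
$$gL=\sum_j\mu_jM_j,\tag{5}$$
where each $\mu_j$ is zero or a form of the same degree as $g$.

*Step 2: the case $\dim\mathcal L=t-1$.* Here $\dim Z=n-t+1$. Let $c\ne0$. The pairing $c\cdot\beta$ on $X\times V$ has left kernel $X\cap K_c$, of dimension one. So its right kernel has dimension $n-t+1$. That kernel contains $Z$, hence equals $Z$. It follows that $K_c\subseteq Z$.

Each nonzero $a\in X$ lies in $K_{\pi(a)}$. So $X\subseteq Z$, and $\ell=T|_X$ is linear.

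For $a\ne0$, evaluation at $a$ maps $\mathcal L$ onto a space of dimension $t-1$, so it is injective. Hence the nonzero elements of $\mathcal L$ are invertible. By (3), so are all elements of $\ell+\mathcal L$. The twist has semifield type.

*Step 3: otherwise $\dim\mathcal L=t$.* Suppose that some $L\in\mathcal L$ lies outside the $\mathbb F_2$-span of the $M_j$. By (5), $g$ is then a linear form, so $d=t-2$. Also, the $\mu_j$ are not all divisible by $g$. We work in the polynomial ring $\mathcal R/(g)$.

We claim that two of the $\mu_j$ are linearly independent modulo $g$. If not, then $\mu_j\equiv\nu_jh$ for a linear form $h\not\equiv0$ and constants $\nu_j$, not all zero. By (5), $\sum_j\nu_jM_j\equiv0$. So this nonzero element of $\mathcal L$ equals $gw$ for a constant vector $w\ne0$. Then $p\cdot w=0$. This is impossible, because $\pi$ is onto. So we may assume that $\mu_1,\mu_2$ are independent modulo $g$.

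Let $L'\in\mathcal L$, with coefficients $\mu_j'$ in (5). Replacing $M_i,M_j$ by $L,L'$ turns $m$ into $g^{-1}(\mu_i\mu_j'+\mu_j\mu_i')\,p$. By (4),
$$\mu_i\mu_j'\equiv\mu_j\mu_i'\pmod g\qquad\text{for all }i,j.$$
The case $(i,j)=(1,2)$ gives $\mu_1'\equiv\varepsilon\mu_1$ with $\varepsilon\in\mathbb F_2$. Then $\mu_j'\equiv\varepsilon\mu_j$ for all $j$. By (5), $L'+\varepsilon L$ is in the $\mathbb F_2$-span of the $M_j$. So $\dim\mathcal L=t$.

*Step 4: an alternating map on $X$.* Define a nonzero linear map $\Lambda\colon X\to\mathcal L$ by
$$\Lambda(b)=g(b)L+\sum_j\mu_j(b)M_j.$$
By (5), $\Lambda(a)(a)=0$ is a polynomial identity. So $\gamma(a,b)=\Lambda(b)(a)$ is alternating, hence symmetric.

Suppose that $\Lambda(a_0)=0$ with $a_0\ne0$. By symmetry, every $\Lambda(b)$ vanishes at $a_0$. The elements of $\mathcal L$ that vanish at $a_0$ form a space of dimension $t-(t-1)=1$. So $\Lambda(b)=h(b)L_0$ with $h\ne0$ and $L_0\ne0$. The identity then reads $hL_0=0$ in $\mathcal R^t$, which is false. Hence $\Lambda$ is bijective.

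So there is a linear map $\rho$ from $V$ onto $X$ with
$$\beta(a,v)=\gamma(a,\rho v)\qquad(a\in X,\ v\in V).\tag{6}$$
By Lemma 5, $\gamma(a,\cdot)$ has rank $t-1$ for $a\neq0$. Its kernel is therefore $\{0,a\}$.

*Step 5: the splitting.* For $a\in X$ we have $\gamma(a,\rho a)=\beta(a,a)=0$. So $\rho a\in\{0,a\}$. A vector space is not the union of two proper subspaces. Hence $\rho|_X$ is zero or the identity.

If $\rho|_X=0$, then $T|_X$ is linear. Then $p\cdot T|_X$ has degree at most $t-1$, and (3) contradicts Chevalley's theorem.

So $\rho$ is a projection onto $X$. Put $Y=\ker\rho$. By (6), $\beta(X,Y)=0$, so $T(x+y)=T(x)+T(y)$. The bijection $Q=T|_X$ has polar form $\gamma$, so it is APN. Finally, the radical of $c\cdot\gamma$ is $X\cap K_c$. It has dimension one, so $t$ is odd. ∎

Both types occur in the constructions of Budaghyan, Carlet and Pott from Gold functions [19]. A twist of thickness two always has semifield type. For odd $n$ and $t\mid n$, the trace of $x^3$ to $\mathbb F_{2^t}$ gives a split twist with base $\mathbb F_{2^t}$.

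## IV. Bounding the thickness

We now combine Proposition 7 with the disjointness of the radicals.

**Lemma 8 (Even dimension).** *Let $n$ be even, and let $P$ be an algebraic twist of thickness $t\ge n/2$. Then $P$ has split type, $t=n/2$ is odd, and $R$ is APN. Every nonzero vector of $X\cup Y$ lies in some $K_c$ with $c\ne0$.*

*Proof.* Note that $t\ge2$. Each $K_c$ with $c\neq0$ is nonzero and has even dimension. So it has at least three nonzero vectors. In the semifield type, all these radicals lie in $Z$. Then (2) gives
$$3(2^t-1)\le2^{n-t+1}-1\le2^{t+1}-1.$$
This forces $t\le1$. So $P$ has split type, and $t$ is odd.

Now $\dim Y=n-t$ is odd. So each form $c\cdot\beta$ has a nonzero radical on $Y$. Since $\beta(X,Y)=0$, this radical is $Y\cap K_c$. By (2), $2^t-1\le2^{n-t}-1$. Hence $t=n/2$, and equality holds.

So each nonzero $y\in Y$ lies in exactly one of these radicals. Therefore $\beta(y,Y)$ has dimension $t-1$, and $R$ is APN. The claim about $X$ is part of Lemma 5. ∎

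**Lemma 9 (Odd dimension).** *Let $n\ge5$ be odd. An algebraic twist has thickness $t=n$ or $t<n/2$.*

*Proof.* We may assume $3\le t<n$. In the semifield type, $\beta(X,X)=0$. So $t$ independent linear forms annihilate $\beta_F(X,X)$. Lemma 4 gives $t\le n-t$, and the inequality is strict since $n$ is odd.

In the split type, each $K_c$ with $c\neq0$ has dimension one, so it lies in $X$. Hence $c\cdot\beta$ is nondegenerate on $Y$. Lemma 3 gives $t\le(n-t)/2$, that is, $t\le n/3$. ∎

## V. Twists with a self-equivalence

A large self-equivalence can take the place of a lift.

**Proposition 10.** *Let $n$ be even, and let $P$ be a twist of thickness $t\ge n/2$. Suppose that $P\circ A=B\circ P$ for invertible linear maps $A,B$, and that $\langle A\rangle$ is transitive on $X\setminus\{0\}$. Then $P$ is algebraic.*

*Proof.* By Lemma 6 we may assume $t\ge3$. Composition with $A$ permutes the linear components of $P$. So there is an invertible $B_0$ with
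$$\beta(Au,Av)=B_0\beta(u,v),\qquad T(Ax)=B_0T(x)\quad(x\in X).$$
Since $T|_X$ is bijective, both $A|_X$ and $B_0$ are Singer cycles. We can therefore identify $X$ and $\mathbb F_2^t$ with $\mathbb F_{2^t}$ so that $A|_X$ is multiplication by a primitive element $\zeta$, $B_0$ is multiplication by $\zeta^e$, and $T(x)=x^e$ on $X$.

Up to a Frobenius map on the output, $e=1$ or $e=1+2^k$ with $0<k<t$. Bijectivity excludes $k=t/2$.

Write components with the absolute trace. Then $\pi(\zeta a)=\zeta^{-e}\pi(a)$, so $\pi(a)=\theta a^{-e}$ for some $\theta\ne0$. Every $L(a)=\sum_il_ia^{2^i}$ in $\mathcal L$ thus satisfies
$$\sum_{i=0}^{t-1}\mathrm{Tr}\bigl(\theta l_i\,a^{2^i-e}\bigr)=0\qquad(a\ne0).\tag{7}$$
Terms from different cyclotomic classes vanish separately. A term that is alone in a class of size $t$ has coefficient zero.

*Case $e=1$.* The exponent $2^i-1$ has binary weight $i$, and its class has size $t$ for $i>0$. So $L(a)=l_0a$ with $\mathrm{Tr}(\theta l_0)=0$. Hence $\dim\mathcal L<t$, and $P$ is algebraic.

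*Case $e=1+2^k$.* The space $\mathcal I=\{L_b:b\in X\}$ consists of the maps $a\mapsto b^{2^k}a+ba^{2^k}$. It has dimension $t$. If $\mathcal L=\mathcal I$, then $P$ is algebraic, by the relation $\sum_ia_iL_{e_i}=0$.

Read $e-2^i$ as a cyclic binary word of length $t$. For $i=0$ and $i=k$ it has weight one, and (7) determines $l_0$ from $l_k$. The other words are
$$1\,0^{\,k-j-1}\,1^{\,j}\,0^{\,t-k}\quad(0<j<k),\qquad\quad 1\,0^{\,t-k-j-1}\,1^{\,j}\,0^{\,k}\quad(0<j<t-k).$$
They have weight $j+1$. The two words with the same $j$ have different lengths of zero runs, since $k\ne t/2$. So no two of these words are rotations of each other. One of them has period less than $t$ only if $j=1$ and $k=t/2\pm1$. Outside this case, (7) gives $\mathcal L=\mathcal I$.

In the remaining case write $t=2s$ and $q=2^s$. Up to a Frobenius map, $e=q+2$. Since $e$ is prime to $3$, the integer $s$ is odd. The only short class in (7) is that of $i=0$. So
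$$\mathcal I\subseteq\mathcal L\subseteq\mathcal I\oplus\mathcal J,\qquad\mathcal J=\{a\mapsto\theta^{-1}ya:y\in\mathbb F_q\}.$$
We have $L_{Av}(a)=\zeta^eL_v(\zeta^{-1}a)$. This operation multiplies $\mathcal J$ by $\zeta^{q+1}$, so it acts irreducibly on $\mathcal J$.

Suppose that $\mathcal L\ne\mathcal I$. Then $\mathcal L=\mathcal I\oplus\mathcal J$ and $\dim Z=n-3s$. This number is odd, and it is at most $s$ because $n\le4s$. Also $X\cap Z=0$ and $V/(X+Z)\cong\mathcal J$. So every eigenvalue of $A$ on $Z$ or on $V/X$ has order at most $q-1$.

The form $\beta$ induces an equivariant map $Z\otimes(V/X)\to\mathbb F_{2^t}$. The eigenvalues on its source have order at most $(q-1)^2$. Those on its target have order $q^2-1$. So the map is zero. Then the nonzero space $Z$ lies in every $K_c$, against (2). Hence $\mathcal L=\mathcal I$. ∎

## VI. The open case: permutations that do not lift

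The last case of the previous proof shows where our method stops. Let $s\ge3$ be odd, let $q=2^s$, and let $\omega\in\mathbb F_4\setminus\mathbb F_2$. On $\mathbb F_{q^2}\times\mathbb F_q$ put
$$T(x,y)=x^{q+2}+\omega xy,\qquad X=\{y=0\}.$$
Permutation binomials of this shape go back to Charpin and Kyureghyan [20].

For $a\ne0$ and $c=\mu a^{-(q+2)}$, we have
$$\mathrm{Tr}\bigl(c\,\beta((a,0),(az,y))\bigr)=\mathrm{Tr}\bigl(\mu(z^2+z^q)\bigr)+\mathrm{Tr}\bigl(\mu\omega y/a^{q+1}\bigr).$$
The first term vanishes for all $z$ exactly when $\mu\in\mathbb F_4$. The second vanishes for all $y$ exactly when $\mu\omega\in\mathbb F_q$. So $\mu=\omega^2$ is the only nonzero solution.

Since $\mathrm{Tr}(\omega^2)=1$ and $\gcd(q+2,q^2-1)=1$, all conclusions of Lemma 5 hold. In particular, $(T,y)$ is a permutation. But $t=2s$ and $\dim\mathcal L=3s$. By Steps 1 to 3 of Proposition 7, this permutation is not algebraic. So it lifts to no field with at least $t$ elements.

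We do not know whether this map, possibly with further variables, is a twist of an APN function. It does show that Lemma 5 alone cannot give Proposition 7.

## VII. Results

### A. Proofs of the theorems

*Proof of Theorems 1 and 2.* Adding constants, we may assume $F(0)=P_1(0)=P_2(0)=0$. This changes $G$ only by translations. The coordinates of $P_1$ and $P_2$ then form a basis of $\mathcal C$.

Write $P_i=(T_i,\lambda_i)$, with base $X_i$ and thickness $t_i$. The coordinates of $\lambda_1$ and $\lambda_2$ are independent linear forms. So $t_1+t_2\ge n$. Theorem 1 is symmetric under replacing $G$ by $G^{-1}$, so in both theorems we may take $t_1\ge t_2$. Then $t_1\ge n/2$.

The twist $P_1$ is algebraic, by Lemma 6 in Theorem 1 and by Proposition 10 in Theorem 2.

If $n$ is odd, Lemma 9 gives $t_1=n$. Then $P_1$ is an invertible linear image of $F$ plus a linear map. So $F$ is EA-equivalent to the permutation $P_1$.

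If $n$ is even, Lemma 8 shows that $t_1=n/2$ is odd. So $4\nmid n$. Moreover $t_2=n/2$ and $V=X_1\oplus X_2$.

Under the hypothesis on $P_2$, this twist is algebraic as well. Lemma 8 gives splittings $V=X_i\oplus Y_i$ for $i=1,2$. The coordinates of $T_1$ and $T_2$ form a basis of $\mathcal C$ modulo the linear forms. So $F$ is EA-equivalent to $(T_1,T_2)$.

Each nonzero vector of $X_i\cup Y_i$ lies in the radical of a nonzero component of $T_i$. By Lemma 4, the four spaces $X_1,Y_1,X_2,Y_2$ therefore meet pairwise in $0$. In coordinates $(x,y)\in X_1\oplus X_2$, this means that
$$Y_1=\{(My,y)\},\qquad Y_2=\{(x,Nx)\},$$
with $M$, $N$ and $I+MN$ invertible. The decompositions
$$(x,y)=(x+My,0)+(My,y)=(0,y+Nx)+(x,Nx)$$
now give (1).

Finally, $\lambda_1$ is an invertible linear function of $y$, and $\lambda_2$ is one of $x$. So $G=P_2\circ P_1^{-1}$ is affine equivalent to the stated butterfly. ∎

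### B. Consequences

*Dimension eight.* Suppose that a quadratic APN function of $\mathbb F_2^8$ is CCZ-equivalent to a permutation. Then its thicker twist lifts to no field $\mathbb F_{2^k}$ with $k\ge3$. This holds for all quadratic APN functions, including those not yet found by the searches of [2].

*Dimension ten.* Every quadratic APN function of $\mathbb F_2^5$ is EA-equivalent to $x^3$ or $x^5$ [21]. So any solution with $n=10$ covered by Theorem 1 is a butterfly of four Gold functions, composed with linear maps.

*Triplicate functions.* The type left open in [3] consists of the functions with $F(\omega x)=F(x)$. For algebraic twists, they are excluded in every even dimension.

**Corollary 11.** *Let $V$ be a vector space over $\mathbb F_4$, and let $F(\omega x)=F(x)$ for all $x$. Then $F$ has no algebraic twist of thickness at least $n/2$.*

*Proof.* Such a twist has split type by Lemma 8. Write $T=C\circ F+\ell$ with $C$ and $\ell$ linear. The invariance gives $\beta_F(a,\omega a)=F(a)$. So $C(F(a))\in\beta(a,V)$, and (3) becomes $\pi(a)\cdot\ell(a)=1$ for all nonzero $a\in X$. The left side is a form of degree $t-1$. This contradicts Chevalley's theorem. ∎

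## VIII. Conclusion

We classified the twists of quadratic APN functions that stay bijective over a large enough field. With such twists, Dillon's route fails in every dimension divisible by four. In the other even dimensions it can only produce a butterfly. So both the decomposition of Dillon's example and the congruence $n\equiv2\pmod4$ are forced in this setting.

Two questions remain for the quadratic case of the big APN problem. The first is whether a function of the form (1) can be APN for some odd $t\ge5$. The second is whether twists that are not algebraic can lead to a permutation in even dimension. For $n=8$, only the second question is left.
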